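\documentclass[a4paper]{amsart}
\usepackage{amsmath,amssymb}
\usepackage[all]{xy}
\usepackage{hyperref}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem*{thmA}{Theorem A}
\newtheorem*{thmB}{Theorem B}
\theoremstyle{definition}
\newtheorem{df}[thm]{Definition}
\newtheorem{ex}[thm]{Example}

\DeclareMathOperator{\spec}{spec}
\DeclareMathOperator{\Spec}{Spec}
\DeclareMathOperator{\Spc}{Sp}
\DeclareMathOperator{\Sch}{Sch}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\colim}{colim}
\newcommand\N{{\mathbb N}}
\newcommand\Z{{\mathbb Z}}
\newcommand\Q{{\mathbb Q}}
\newcommand\Fun{{\mathbb F_1}}
\newcommand\cF{{\mathcal F}}
\newcommand\cG{{\mathcal G}}
\newcommand\cO{{\mathcal O}}
\newcommand\sK{{\mathsf K}}
\newcommand\sL{{\mathsf L}}
\newcommand\sM{{\mathsf M}}
\newcommand\sR{{\mathsf R}}
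\newcommand\fm{{\mathfrak m}}
\newcommand\fp{{\mathfrak p}}
\newcommand\fq{{\mathfrak q}}
\newcommand\can{{\textup{can}}}
\newcommand\geo{{\textup{geo}}}
\newcommand\ul[1]{\underline{#1}}
\newcommand\tX{\widetilde X}

\title[Comparing blue schemes by their stalks]{Comparing blue schemes, semiring schemes\\ and relative schemes by their stalks}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Lorscheid's comparison theorem relates blue schemes and semiring schemes built from prime $k$-ideals to relative schemes in the sense of To\"en and Vaqui\'e. We give a short proof in which the comparison functors and all base extensions come from one universal property.

Two clauses of the original statement are false: the comparison functors are not essentially surjective, and there is no right inverse on all blue schemes that are locally of finite type over a blue field. We give counterexamples to both and prove all the other clauses. Our right inverse is defined on all monoidal schemes and on the largest possible class of blue schemes locally of finite type.
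\end{abstract}

\maketitle
\tableofcontents

\section*{Introduction}

\subsection*{Motivation}
Over a ring, it does not matter whether schemes are glued as spaces or as functors \cite{DG}. By work of Vezzani \cite{Vezzani}, it does not matter for monoids either. For blueprints and semirings, the spaces of prime $k$-ideals from \cite{L12} and the relative schemes of To\"en and Vaqui\'e \cite{TV} give different categories. The main theorem of Lorscheid's paper \cite{L17} compares them.

The functors in \cite{L17} are defined on diagrams of affine schemes, so each construction has to be checked against refinements of diagrams. The recent comparison of semiring schemes in \cite{L26}, which builds on \cite{BLMV} and \cite{GKMX}, uses the same method. We argue differently. All categories in question consist of blueprinted spaces, and they are distinguished by the kind of stalks they allow. Imposing a stronger condition on the stalks is a universal construction, so its functoriality and its compatibilities need no verification.

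\subsection*{Setup}
We write $\Sch_\Fun^\geo$ for the category of \emph{geometric blue schemes}, whose local models are the spaces $\Spec B$ of prime $k$-ideals of blueprints $B$. Those with a structure sheaf of semirings form the category $\Sch_\N^{+,\geo}$. The categories $\Sch_\Fun^\can$ and $\Sch_\N^{+,\can}$ of \emph{subcanonical} blue schemes and semiring schemes consist of the schemes relative to blue $\Fun$-modules and to $\N$-modules, respectively. Their local models are the representable sheaves $\spec B$. Usual schemes form the category $\Sch_\Z^+$. The definitions are recalled in the main text.

The following is Theorem A of \cite{L17}, with two necessary corrections.

\begin{thmA}
There are functors
\[
\xymatrix@R=2pc@C=4pc{
\Sch_\Fun^\can \ar[rr]^{\cG} \ar[d]_{(-)^+} && \Sch_\Fun^\geo \ar@<0.6ex>[d]^{(-)^+}\ar@{-->}@/^1pc/[ll]^{\cF} \\
\Sch_\N^{+,\can} \ar[rr]^{\cG^+}\ar[dr]_{-\otimes_\N\Z} && \Sch_\N^{+,\geo} \ar@<0.6ex>[u]^{\iota}\ar[dl]^{-\otimes_\N\Z} \\
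& \Sch_\Z^+\ar@<-1ex>[ul]_{\iota}\ar@<1ex>[ur]^{\iota} }
\]
with the following properties.
\begin{enumerate}
\item\label{A1} The square and the two triangles commute: there are natural isomorphisms $(\cG X)^+\simeq\cG^+(X^+)$, $(\cG^+X)\otimes_\N\Z\simeq X\otimes_\N\Z$ and $\cG^+\iota X\simeq\iota X$.
\item\label{A2} Each $\iota$ is a full embedding, and the base extension in the opposite direction is right adjoint and left inverse to it.
\item\label{A3} The functors $\cG$ and $\cG^+$ are induced by the identity functors on blueprints and on semirings: they send a scheme $\colim\spec B_i$ to $\colim\Spec B_i$. In particular, their essential images contain all affine objects.
\item\label{A4} The partially defined functor $\cF$ is fully faithful and right inverse to $\cG$. It is defined on all monoidal schemes. If $X$ is locally of finite type over a blue field, then $\cF$ is defined on $X$ if and only if $X$ is in the essential image of $\cG$, if and only if $X$ has trivial monodromy (Definition \ref{df: monodromy}). This holds if $X$ is affine, and also if each stalk of $X$ is cancellative or integral.
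\end{enumerate}
\end{thmA}

The statement in \cite{L17} asserts more in two places: that $\cG$ and $\cG^+$ are essentially surjective, and that $\cF$ is defined on every $X$ that is locally of finite type over a blue field. We do not prove these two assertions, because they are false.

\begin{thmB}\
\begin{enumerate}
\item There is a geometric semiring scheme with three points that is in the essential image of neither $\cG$ nor $\cG^+$.
\item There is a geometric blue scheme with finitely many points and finite stalks, hence locally of finite type over $\Fun$, that is not in the essential image of $\cG$.
\end{enumerate}
\end{thmB}

The domain of any right inverse lies in the essential image of $\cG$. So part \eqref{A4} cannot be improved for schemes locally of finite type. As to part \eqref{A2}, the theorem in \cite{L17} attaches the words ``right adjoint and left inverse'' to $\iota$. We state it in the intended direction, which is the one used in the setup of that paper.

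\subsection*{Outline of the proof}
We consider five classes $\sL$ of stalks, one for each category in the diagram. Each class has a spectrum with the usual universal property (Lemma \ref{lemma: spectrum}), and thus a notion of $\sL$-scheme. If $\sL\subset\sL'$, then every $\sL'$-scheme $X$ receives a universal morphism from an $\sL$-scheme $X_\sL$ (Proposition \ref{prop: universal}).

The main algebraic step is that a flat epimorphism of finite presentation is locally an isomorphism (Lemma \ref{lemma: flat epi}). One argument covers both blueprints and semirings. It identifies the two kinds of subcanonical schemes with two kinds of $\sL$-schemes (Theorem \ref{thm: relative}). Then $\cG$, $\cG^+$ and the four base extensions are all of the form $X\mapsto X_\sL$, and \eqref{A1}--\eqref{A3} follow at once. In fact, $\cG X$ and $\cG^+X$ are subspaces of $X$. The functor $\cF$ is left adjoint to $\cG$ where it is defined, so we only have to construct it on objects (Theorem \ref{thm: inverse}).

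Besides the definitions, we use only elementary category theory and the gluing of sheaves and spaces. We need no refinements of presentations, no classification of flat or finitely presented morphisms, and neither Marty's theorem \cite{Marty} nor the globalization theorem of \cite{L12}.

\subsection*{Remarks and examples}
Theorem B is proved in Examples \ref{ex: three points} and \ref{ex: monodromy}. The proof of Theorem A does not depend on them.

Several ingredients are known. The view of the spectrum as a right adjoint goes back to Hakim \cite{Hakim}; see also Gillam \cite{Gillam}. The two spectra of a semiring are studied in \cite{GKMX}. For semirings, the open immersion in Lemma \ref{lemma: flat epi} is due to Marty \cite{Marty}, with another proof by Zelich \cite{Zelich}. For blueprints, the lemma is contained in \cite[section 6]{L17}. Our proof combines the classical denominator argument for flat epimorphisms of rings (see \cite[Ch.~XI]{Stenstrom}), an equalizer argument from \cite{L17} and a splitting argument from \cite{Vezzani}. The test module in Proposition \ref{prop: topology} is adapted from \cite[section 8]{L17}.

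The equivalence in Theorem \ref{thm: relative} is indicated in \cite[sections 9 and 10]{L17}, but is not used there to construct the functors. For semirings and the site of principal opens, it is the second theorem of \cite{L26}. We prove it on the pattern of \cite{DG}. The diagram of stalks and the notion of monodromy in section \ref{section: inverse} are taken from \cite{L17}.

\section{Blueprints and modules}
\label{section: blueprints}

All monoids and semirings are commutative. A \emph{blueprint} is a monoid $B$ with zero together with a congruence $\equiv$ on the semiring of formal sums of elements of $B$. One requires that $0$ is congruent to the empty sum and that distinct elements of $B$ are not congruent. Morphisms preserve $0$, $1$, products and relations. A morphism is an isomorphism if it is surjective and reflects relations. The initial blueprint is $\Fun=\{0,1\}$.

The quotient by $\equiv$ is a semiring $B^+$ that contains $B$. Semirings are the blueprints with $B=B^+$. Semirings and rings form full reflective subcategories, with reflections $B^+$ and $B^+\otimes_\N\Z$. Localizations consist of fractions, and $\sum a_i/s\equiv\sum b_j/s$ holds in $S^{-1}B$ if $\sum ta_i\equiv\sum tb_j$ for some $t\in S$.

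An \emph{$m$-ideal} is a subset $I\subset B$ with $0\in I$ and $BI\subset I$. It is \emph{prime} if its complement is a submonoid. It is a \emph{$k$-ideal} if $c+\sum a_i\equiv\sum b_j$ with $a_i,b_j\in I$ forces $c\in I$. An \emph{ideal} of a semiring is an $m$-ideal that is closed under sums. In a semiring, $k$-ideals are ideals, and in a ring the converse holds too. All these notions are stable under inverse images.

Every proper $k$-ideal lies in a maximal one, $\fm$, and $\fm$ is prime. Indeed, if $c\notin\fm$, then $\{t\mid tc\in\fm\}$ is a proper $k$-ideal containing $\fm$, so it equals $\fm$. The same argument applies to the ideals of a semiring.

A \emph{blue $B$-module} is a pointed set $M$ with an action of the monoid with zero $B$ and an additive congruence on formal sums of elements of $M$. The congruence satisfies the same two requirements as above, and the product of a relation in $B$ with a relation in $M$ is a relation in $M$. The tensor product $M\otimes_BN$ is obtained by imposing bilinearity on $M\times N$, so all its elements are pure tensors. Limits and filtered colimits of blueprints and of blue modules are formed on the underlying sets. A relation holds in a limit if it holds in each component, and in a filtered colimit if it holds at some stage. In particular, filtered colimits commute with finite limits.

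\section{Spectra and their universal property}
\label{section: spectra}

A morphism of blueprints is \emph{local} if it sends non-units to non-units. A \emph{blueprinted space} is a topological space $X$ with a sheaf of blueprints. We write $\cO_x$ for its stalks and $\Gamma X$ for its global sections. Morphisms are required to be local on stalks. A \emph{subspace} is a subset with the induced topology and the inverse image sheaf. A morphism with image in a subspace factors uniquely through it.

We use the following five classes $\sL$ of blueprints. Each comes with an ambient category.
\[
\begin{array}{l|l|l}
\sL & \text{ambient category} & \text{the non-units form}\\ \hline
\sM & \text{blueprints} & \text{an $m$-ideal (that is, $0\neq1$)}\\
\sK & \text{blueprints} & \text{a $k$-ideal}\\
\sM^+ & \text{semirings} & \text{an ideal}\\
\sK^+ & \text{semirings} & \text{a $k$-ideal}\\
\sR & \text{rings} & \text{an ideal}
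\end{array}
\]
Thus $\sR\subset\sK^+\subset\sK\subset\sM$ and $\sK^+\subset\sM^+\subset\sM$. An \emph{$\sL$-space} is a blueprinted space with all stalks in $\sL$.

Let $B$ be in the ambient category of $\sL$. The points of $\Spec_\sL B$ are the primes $\fp$ of the kind named in the last column. Equivalently, they are the prime $m$-ideals with $B_\fp\in\sL$. The \emph{principal opens} $U_h=\{\fp\mid h\notin\fp\}$ form a basis of the topology. Sections are the functions $\fp\mapsto s(\fp)\in B_\fp$ that are locally given by one fraction, with pointwise relations. The stalk at $\fp$ is $B_\fp$, since a relation in $B_\fp$ already holds in some $B[h^{-1}]$ with $h\notin\fp$. For an arbitrary blueprint $B$, we define $\Spec_\sL B$ by first reflecting $B$ into the ambient category.

An \emph{$\sL$-scheme} is a blueprinted space that is covered by \emph{affine} opens, which are opens isomorphic to some $\Spec_\sL B$. By definition, $\Spec_\sK B=\Spec B$, the $\sK$-schemes are the geometric blue schemes, and the $\sR$-schemes are the usual schemes.

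\begin{lemma}\label{lemma: spectrum}
For every blueprint $B$ and every $\sL$-space $T$, taking global sections gives a bijection $\Hom(T,\Spec_\sL B)\to\Hom(B,\Gamma T)$.
\end{lemma}

\begin{proof}
Sums, negatives and inverses in a blueprint are unique if they exist. So they exist for sections as soon as they exist in all stalks. In particular, $\Gamma T$ is in the ambient category of $\sL$, and we may assume that $B$ is as well.

Let $f:B\to\Gamma T$ and $t\in T$. There is exactly one prime $m$-ideal $\fp$ for which $B\to\cO_t$ extends to a local morphism $B_\fp\to\cO_t$, namely the inverse image $\varphi(t)$ of the non-units. Hence a morphism that induces $f$ is determined on points and on stalks, and is unique.

Since $\cO_t\in\sL$, the prime $\varphi(t)$ lies in $\Spec_\sL B$. The set $\varphi^{-1}(U_h)$ is the open set on which $f(h)$ is invertible. So $\varphi$ is continuous, and $a/h\mapsto f(a)f(h)^{-1}$ makes it a morphism that induces $f$.
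\end{proof}

It follows that $\Spec_\sL S^{-1}B$ is the subspace of $\Spec_\sL B$ of primes that avoid $S$, since both represent the same functor on $\sL$-spaces. We use two cases of this. First, $U_h=\Spec_\sL B[h^{-1}]$, so the affine opens of an $\sL$-scheme form a basis. Second, for a point $x$ of an $\sL$-scheme $X$, let $X_x$ be the intersection of all open neighbourhoods of $x$. Then $\Gamma X_x=\cO_x$, and the identity of $\cO_x$ defines an isomorphism
\begin{equation}\label{eq: local}
X_x\ \simeq\ \Spec_\sL\cO_x.
\end{equation}
We write $y\leq x$ for $y\in X_x$. In this case, the inclusion $X_y\subset X_x$ corresponds to the localization $\cO_x\to\cO_y$.

\begin{prop}\label{prop: universal}
Let $\sL\subset\sL'$ and let $X$ be an $\sL'$-scheme. There are an $\sL$-scheme $X_\sL$ and a morphism $\pi:X_\sL\to X$ through which every morphism from an $\sL$-space to $X$ factors uniquely. Moreover, $(\Spec_{\sL'}B)_\sL=\Spec_\sL B$, and $U_\sL=\pi^{-1}(U)$ for every open $U\subset X$.
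\end{prop}

\begin{proof}
The affine case is Lemma \ref{lemma: spectrum}. If $\pi$ has the universal property for $X$, then $\pi^{-1}(U)\to U$ has it for $U$. Now cover $X$ by affine opens $U_i$. The inverse images of $U_i\cap U_j$ in $(U_i)_\sL$ and in $(U_j)_\sL$ are uniquely isomorphic over $X$, and uniqueness gives the cocycle condition. Let $X_\sL$ be the glued space. A morphism from an $\sL$-space to $X$ lifts uniquely over each $U_i$ and each $U_i\cap U_j$, hence over $X$.
\end{proof}

The universal property has the following consequences.

\begin{cor}\label{cor: formal}
Let $\sL\subset\sL'$ and let $X$ be an $\sL'$-scheme.
\begin{enumerate}
\item The scheme $X_\sL$ is functorial in $X$, and $(X_\sL)_{\sL''}\simeq X_{\sL''}$ naturally for $\sL''\subset\sL$.
\item If $X$ is an $\sL$-space, then $X_\sL=X$. In particular, $X$ is an $\sL$-scheme.
\item If $(\sL,\sL')$ is $(\sK,\sM)$ or $(\sK^+,\sM^+)$, then $X_\sL$ is the subspace $\{x\in X\mid\cO_x\in\sK\}$.
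\item The geometric semiring schemes are the $\sK^+$-schemes.
\end{enumerate}
\end{cor}

\begin{proof}
Parts (1) and (2) are formal. For (3), note that the source of a local morphism with target in $\sK$ is in $\sK$. So every morphism from an $\sL$-space to $X$ lands in the given subspace. Part (4) follows from (2) and from $\Spec_{\sK^+}B=\Spec_\sK B^+$.
\end{proof}

\section{Zariski open immersions}
\label{section: Zariski}

In this section and the next, we treat two cases together. In the \emph{blue case}, algebras are blueprints, modules are blue modules and $\sL_0=\sM$. In the \emph{semiring case}, algebras are semirings, modules are additive monoids with a linear action and $\sL_0=\sM^+$. We abbreviate $\Spc B=\Spec_{\sL_0}B$. In both cases, the points of $\Spc B$ are submodules of $B$, with the relations induced from $B$.

We recall the topology of \cite[section 2]{TV}. A morphism $B\to C$ of algebras is a \emph{Zariski open} if it is an epimorphism that is flat and of finite presentation. Here \emph{flat} means that $-\otimes_BC$ preserves finite limits of modules, and \emph{of finite presentation} means that $\Hom_B(C,-)$ preserves filtered colimits of $B$-algebras. A family of Zariski opens $B\to C_i$ is a \emph{covering} if finitely many of the functors $-\otimes_BC_i$ jointly reflect isomorphisms.

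We call a family $\{B\to B[h_i^{-1}]\}$ a \emph{principal covering} if the $U_{h_i}$ cover $\Spc B$.

\begin{lemma}\label{lemma: principal}
Principal coverings are coverings, and $\Gamma\Spc B=B$.
\end{lemma}

\begin{proof}
The module $M\otimes_BB[h^{-1}]$ is the colimit of $M\xrightarrow{h}M\xrightarrow{h}\dotsb$, so $B\to B[h^{-1}]$ is flat. The set $\Hom_B(B[h^{-1}],D)$ is a point if $h$ is invertible in $D$, and empty otherwise. So $B\to B[h^{-1}]$ is an epimorphism of finite presentation.

Both claims are trivial for $B=0$, so let $B\neq0$. In the blue case, the non-units form a point of $\Spc B$ with stalk $B$, and this point lies in $U_h$ only if $h$ is a unit. Both claims follow.

In the semiring case, the $U_{h_i}$ cover $\Spc B$ if and only if the $h_i$ generate the unit ideal. We may then assume that the family is finite, and for each $n$ we can write $1=\sum c_ih_i^n$. Let $g:M\to N$ become bijective after inverting each $h_i$. If $g(m)=g(m')$, then $h_i^nm=h_i^nm'$ for large $n$, so $m=m'$. If $y\in N$, then $h_i^ny=g(m_i)$ for large $n$ and suitable $m_i$, so $y=g(\sum c_im_i)$. This proves the first claim.

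If $a,b\in B$ agree in all stalks, then the ideal $\{t\mid ta=tb\}$ lies in no prime, so $a=b$. A global section is given by fractions $a_i/h_i$ on a finite covering by sets $U_{h_i}$. By the injectivity just shown, these fractions agree in $B[(h_ih_j)^{-1}]$. After multiplying $a_i$ and $h_i$ by a high power of $h_i$, we have $h_ja_i=h_ia_j$. Write $1=\sum c_ih_i$ and put $a=\sum c_ia_i$. Then $h_ja=a_j$ for all $j$, so $a$ is the given section.
\end{proof}

\begin{lemma}\label{lemma: flat epi}
Let $f:B\to C$ be a Zariski open and $\fq\in\Spc C$. Then there is an $h\in B$ with $f(h)\notin\fq$ such that $B[h^{-1}]\to C[h^{-1}]$ is an isomorphism. Consequently, $\Spc C\to\Spc B$ is an isomorphism onto an open subspace.
\end{lemma}

\begin{proof}
Let $\fp=f^{-1}(\fq)$ and $S=B-\fp$. Suppose that a morphism $P\to B$ of modules becomes an isomorphism after tensoring with $C$. Then its image meets $S$, for otherwise the image of $P\otimes_BC\to C$ would lie in $\fq$. We apply this observation twice.

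Given $c\in C$, consider the fibre product
\[
P\ =\ \{(s,a)\in B\times B\mid f(s)c=f(a)\}.
\]
Since $f$ is an epimorphism, $f\otimes_BC:C\to C\otimes_BC$ is an isomorphism. The first projection $P\to B$ is a pullback of $f$, so by flatness it also becomes an isomorphism after tensoring with $C$. Thus $f(s)c=f(a)$ for some $s\in S$ and $a\in B$.

Given a relation $\sum f(a_i)\equiv\sum f(b_j)$, let $\alpha=\sum a_i$ and $\beta=\sum b_j$ in the $B$-module $B^+$. Let $P\subset B$ be the equalizer of the maps $s\mapsto s\alpha$ and $s\mapsto s\beta$. These maps agree after tensoring with $C$, because
\[\textstyle
\alpha\otimes1\ \equiv\ \sum1\otimes f(a_i)\ \equiv\ \sum1\otimes f(b_j)\ \equiv\ \beta\otimes1.
\]
By flatness, $P\otimes_BC\to C$ is an isomorphism. Thus $\sum sa_i\equiv\sum sb_j$ for some $s\in S$.

We have shown that $B_\fp\to S^{-1}C$ is surjective and reflects relations, so it is an isomorphism. This yields a morphism $C\to B_\fp=\colim_{h\in S}B[h^{-1}]$ of $B$-algebras. By finite presentation, it lifts to some $B[h^{-1}]$. Then the epimorphism $B[h^{-1}]\to C[h^{-1}]$ has a left inverse, and is therefore an isomorphism.

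As $\fq$ varies, the resulting sets $U_h$ cover the image of $\Spc C\to\Spc B$, and this morphism is an isomorphism over each of them. This gives the last claim.
\end{proof}

\begin{prop}\label{prop: topology}
Every covering is refined by a principal covering. Thus coverings and principal coverings define the same sheaves.
\end{prop}

\begin{proof}
Let $\{B\to C_i\}$ be a covering. Let $H$ be the set of $h\in B$ such that $B[h^{-1}]\to C_i[h^{-1}]$ is an isomorphism for some $i$. It suffices to show that the $U_h$ with $h\in H$ cover $\Spc B$.

If not, some $\fp\in\Spc B$ contains $H$. The inclusion $\fp\to B$ becomes an isomorphism after inverting any $h\in H$, with inverse $b\mapsto hb/h$. By Lemma \ref{lemma: flat epi}, the image of $H$ defines a principal covering of each $C_i$. By Lemma \ref{lemma: principal}, each $\fp\otimes_BC_i\to C_i$ is then an isomorphism. Hence $\fp=B$, a contradiction.
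\end{proof}

\section{Relative schemes as blueprinted spaces}
\label{section: relative}

We recall the remaining definitions from \cite[section 2]{TV}. Let $\spec B=\Hom(B,-)$. A subsheaf of $\spec B$ is \emph{open} if it is the image of $\coprod\spec C_i\to\spec B$ for a family of Zariski opens $B\to C_i$. A subsheaf of a sheaf $Y$ is \emph{open} if its inverse image under every morphism $\spec B\to Y$ is open. A \emph{relative scheme} is a sheaf that is covered by representable open subsheaves. In our two cases, the relative schemes form the categories $\Sch_\Fun^\can$ and $\Sch_\N^{+,\can}$.

For a blueprinted space $Z$ and a class $\sL\subset\sL_0$, we put
\[
\ul Z^\sL(B)=\Hom(\Spec_\sL B,Z)\qquad\text{and}\qquad\ul Z=\ul Z^{\sL_0}.
\]
Since morphisms glue along open coverings, these functors are sheaves by Proposition \ref{prop: topology}. By Lemmas \ref{lemma: spectrum} and \ref{lemma: principal}, we have $\ul{\Spc B}=\spec B$.

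\begin{thm}\label{thm: relative}
The functor $X\mapsto\ul X$ is an equivalence from $\sL_0$-schemes to relative schemes. For every $\sL_0$-scheme $X$ and all $Z$ and $\sL$ as above, the natural map
\begin{equation}\label{eq: hom}
\Hom(X_\sL,Z)\ \longrightarrow\ \Hom(\ul X,\ul Z^\sL),\qquad g\longmapsto(\xi\mapsto g\circ\xi_\sL),
\end{equation}
is bijective.
\end{thm}

\begin{proof}
Let $X=\bigcup U_i$ be an open covering. Every morphism $\Spc B\to X$ factors through the $U_i$ on a principal covering, so $\coprod\ul{U_i}\to\ul X$ is an epimorphism of sheaves. Epimorphisms of sheaves are effective, so we get a coequalizer
\begin{equation}\label{eq: coequalizer}
\coprod\ul{U_i\cap U_j}\ \rightrightarrows\ \coprod\ul{U_i}\ \longrightarrow\ \ul X.
\end{equation}
Therefore both sides of \eqref{eq: hom}, evaluated on the opens of $X$, are sheaves on $X$. They agree on affine opens by Yoneda's lemma, and the affine opens form a basis. So \eqref{eq: hom} is bijective. For $\sL=\sL_0$, this says that $X\mapsto\ul X$ is fully faithful.

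By Lemma \ref{lemma: flat epi} and \eqref{eq: coequalizer}, every open subsheaf of $\spec B$ is of the form $\ul U$ for an open $U\subset\Spc B$. Conversely, every such $\ul U$ is open, because $U$ is a union of principal opens. The functor $X\mapsto\ul X$ respects inverse images of opens. So $\ul U$ is open in $\ul X$ for every open $U$ of an $\sL_0$-scheme $X$, and $\ul X$ is a relative scheme by \eqref{eq: coequalizer}.

Finally, let $Y$ be a relative scheme, covered by open subsheaves $Y_i=\spec B_i$. Then $Y_i\cap Y_j=\ul{U_{ij}}$ for an open $U_{ij}\subset\Spc B_i$, and $Y_i\cap Y_j\cap Y_l=\ul{U_{ij}\cap U_{il}}$. By full faithfulness, the identifications inside $Y$ come from isomorphisms $U_{ij}\simeq U_{ji}$ that satisfy the cocycle condition. They glue the $\Spc B_i$ to an $\sL_0$-scheme $X$. By \eqref{eq: coequalizer}, $\ul X$ and $Y$ are coequalizers of the same diagram.
\end{proof}

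From now on, we identify subcanonical blue schemes with $\sM$-schemes and subcanonical semiring schemes with $\sM^+$-schemes.

\section{Comparison functors and base extensions}
\label{section: comparison}

\begin{proof}[Proof of Theorem A, parts \eqref{A1}--\eqref{A3}]
We define
\[
\cG X=X_\sK,\qquad\cG^+X=X_{\sK^+},\qquad X\otimes_\N\Z=X_\sR.
\]
We put $X^+=X_{\sM^+}$ for subcanonical $X$ and $X^+=X_{\sK^+}$ for geometric $X$. By Proposition \ref{prop: universal} and \eqref{eq: coequalizer}, the schemes $X^+$ and $X\otimes_\N\Z$ arise by extending the affine charts of $X$ and gluing, so they are the usual base extensions. Every $\sK^+$-scheme is a $\sK$-scheme. Every $\sR$-scheme is both a $\sK^+$-scheme and an $\sM^+$-scheme, since the three spectra of a ring coincide. These three inclusions of full subcategories are the functors $\iota$.

By Corollary \ref{cor: formal}, both ways around the square give $X_{\sK^+}$, both ways around the first triangle give $X_\sR$, and $\cG^+$ fixes usual schemes. This proves \eqref{A1}. The adjunctions in \eqref{A2} are the universal property of $X_\sL$, and the base extensions are left inverse to $\iota$ by Corollary \ref{cor: formal}(2).

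If $\ul X=\colim\spec B_i$ as a sheaf, then \eqref{eq: hom} gives
\[
\Hom(X_\sL,Z)\ =\ \lim\ul Z^\sL(B_i)\ =\ \lim\Hom(\Spec_\sL B_i,Z)
\]
for every blueprinted space $Z$. So $X_\sL=\colim\Spec_\sL B_i$, which proves \eqref{A3}.
\end{proof}

In \cite{L17}, the formula in \eqref{A3} for affine presentations is the definition of $\cG$ and $\cG^+$. Our functors therefore agree with those of \cite{L17}. The following example proves part (1) of Theorem B.

\begin{ex}\label{ex: three points}
Let $Q$ be the semifield $\Q_{\geq0}$ with the maximum as addition and the usual multiplication. Consider its subsemirings
\[
R=\Q\cap[0,1]\qquad\text{and}\qquad R'=\{0\}\cup\{1/n\mid n\geq1\}.
\]
In each of them, $1$ is the only unit, and $\{0\}$ and $\{b\mid b<1\}$ are prime $k$-ideals. There are no others. Indeed, if a prime $k$-ideal contains some $a>0$ and if $b<1$, then $b^n+a\equiv a$ for large $n$, so it contains $b$. Thus each of $\Spec R$ and $\Spec R'$ consists of a closed point and an open point with stalk $Q$. Gluing along the open point yields a geometric semiring scheme $X=\{x,x',\eta\}$ with stalks $R$, $R'$ and $Q$.

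Suppose that $X\simeq\cG Y$ or $X\simeq\cG^+Y$. Then $X$ is a subspace of $Y$ by Corollary \ref{cor: formal}(3). Choose affine opens $\Spc C\ni x$ and $\Spc C'\ni x'$ of $Y$. Both contain $\eta$, so $\eta$ has a neighbourhood $\Spc C'[f^{-1}]$ inside $\Spc C$. Hence $C\to\cO_\eta=Q$ factors through $C'[f^{-1}]$.

Since $R$ is a localization of $C$ and has no unit other than $1$, the image of $C$ in $Q$ is all of $R$. The image of $C'$ lies in $R'$, and $f$ maps to some $1/n$. So every nonzero element of $R$ is of the form $n^e/m$ with integers $e\geq0$ and $m\geq1$. This fails for $\ell/(\ell+1)$, where $\ell$ is a prime number that does not divide $n$. Thus $Y$ does not exist.
\end{ex}

\section{The partial inverse}
\label{section: inverse}

\begin{df}
A \emph{hull} of a geometric blue scheme $X$ is an $\sM$-scheme $Y$ with an isomorphism $X\simeq\cG Y$ such that the restriction $\Hom(Y,Z)\to\Hom(X,Z)$ is bijective for every $\sM$-scheme $Z$. The domain of $\cF$ is the full subcategory of all $X$ that have a hull, and $\cF X$ is the hull of $X$.
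\end{df}

If $X$ and $X'$ have hulls, then
\[
\Hom(\cF X,\cF X')\ =\ \Hom(X,\cF X')\ =\ \Hom(X,X'),
\]
where the second equality is Proposition \ref{prop: universal}. This bijection is given by $\cG$. Its inverse makes $\cF$ a fully faithful functor that is right inverse to $\cG$.

It remains to find hulls. A \emph{monoidal scheme} is covered by spectra of monoids with zero, that is, of blueprints in which two sums are congruent only if they have the same nonzero terms. Every $m$-ideal of such a blueprint is a $k$-ideal. So a monoidal scheme is also an $\sM$-scheme, and it is its own hull.

A \emph{blue field} is a blueprint $k$ whose only non-unit is $0$. A geometric blue scheme over $k$ is \emph{locally of finite type} if, for every affine open $U$, the monoid $\Gamma U$ is generated by $k$ and finitely many elements.

\begin{lemma}\label{lemma: finite type}
Let $X$ be locally of finite type over a blue field $k$. Then every $X_x$ is open, and for $y\leq x$ there is an $h\in\cO_x$ with $\cO_y=\cO_x[h^{-1}]$.
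\end{lemma}

\begin{proof}
Let $U=\Spec B$ be an affine neighbourhood of $x$, and let $c_1,\dotsc,c_n$ generate $\Gamma U$ over $k$. For $y\in U$, let $h_y$ be the product of those $c_i$ that are invertible at $y$. An element of $\Gamma U$ is invertible at $y$ if and only if it divides a power of $h_y$. So $h_y$ determines the prime $y$ of $B$. Hence $U$ is finite and $X_x$ is open. If $y\leq x$, then $\cO_y$ arises from $\cO_x$ by inverting the elements of $B$ that are invertible at $y$. This has the same effect as inverting $h_y$.
\end{proof}

For such an $X$, put $\tX_x=\Spec_\sM\cO_x$. By \eqref{eq: local}, it contains $X_x$ as the subspace $\cG\tX_x$. For $y\leq x$, the lemma gives an open immersion $\tX_y\to\tX_x$ that extends the inclusion $X_y\subset X_x$.

A \emph{path} $\gamma$ from $x$ to $x'$ is a sequence $x=x_0,\dotsc,x_n=x'$ in which consecutive points are comparable. Composing the open immersions and their partial inverses along $\gamma$ gives an isomorphism $\varphi_\gamma$ from an open subspace of $\tX_x$ to an open subspace of $\tX_{x'}$. By construction,
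\begin{equation}\label{eq: path}
\cG(\varphi_\gamma)\ \text{ is the identity of }\ X_{x_0}\cap\dotsb\cap X_{x_n}.
\end{equation}

\begin{df}\label{df: monodromy}
We say that $X$ has \emph{trivial monodromy} if $\varphi_\gamma$ is the identity of its domain for every closed path $\gamma$.
\end{df}

\begin{thm}\label{thm: inverse}
Let $X$ be locally of finite type over a blue field. The following are equivalent:
\begin{enumerate}
\item[(a)] $X$ has a hull;
\item[(b)] $X$ is in the essential image of $\cG$;
\item[(c)] $X$ has trivial monodromy.
\end{enumerate}
\end{thm}

\begin{proof}
Clearly (a) implies (b). If $X=\cG Y$, then \eqref{eq: local} identifies each $\tX_x$ with the subspace $Y_x$ of $Y$, and each $\tX_y\to\tX_x$ with an inclusion of subspaces. So every $\varphi_\gamma$ is the identity of a subspace of $Y$. Thus (b) implies (c).

Assume (c). If $\gamma$ and $\delta$ are paths from $x$ to $x'$, then $\varphi_\delta\circ\varphi_\gamma^{-1}$ comes from a closed path. So $\varphi_\gamma$ and $\varphi_\delta$ agree where both are defined, and all these morphisms combine to one morphism $\varphi_{xx'}$ on the union of their domains. Reversing paths shows that $\varphi_{x'x}$ is its inverse, and concatenating paths gives the cocycle condition. Let $Y$ be the $\sM$-scheme glued from the $\tX_x$ along the $\varphi_{xx'}$.

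Every $z\in X_x\cap X_{x'}$ gives a path $x,z,x'$. By \eqref{eq: path}, $\cG(\varphi_{xx'})$ is therefore the identity of $X_x\cap X_{x'}$. Hence $\cG Y=X$.

Let $Z$ be an $\sM$-scheme. A morphism $Y\to Z$ is a family of morphisms $\tX_x\to Z$ that is compatible for $y\leq x$. A morphism $X\to Z$ is such a family of morphisms $X_x\to Z$. So it suffices to show that $\Hom(\tX_x,Z)\to\Hom(X_x,Z)$ is bijective. The point $x$ has no proper open neighbourhood in $\tX_x$ or in $X_x$. Thus a morphism from either space that sends $x$ into an affine open $\Spec_\sM C$ of $Z$ has its whole image there. By Lemma \ref{lemma: spectrum}, these morphisms correspond on both sides to $\Hom(C,\cO_x)$. So $Y$ is a hull.
\end{proof}

By \eqref{A3}, condition (b) holds if $X$ is affine. Call a blueprint $B$ \emph{cancellative} if addition in $B^+$ is cancellative, and \emph{integral} if $ta=tb$ implies $t=0$ or $a=b$. For example, a submonoid with zero of a ring, with the relations that hold in the ring, is cancellative. The next statement completes the proof of Theorem A.

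\begin{prop}
Let $X$ be locally of finite type over a blue field. If each stalk of $X$ is cancellative or integral, then $X$ has trivial monodromy.
\end{prop}

\begin{proof}
Let $\gamma$ be a closed path at $x$. Let $\Spec_\sM T$, with $T=\cO_x[h^{-1}]$, be a principal open in the domain of $\varphi_\gamma$. On this open, $\varphi_\gamma$ and the inclusion correspond to two morphisms $\cO_x\to T$. By \eqref{eq: path}, they become equal in $T_\fp$ for every prime $k$-ideal $\fp$ of $T$.

So it suffices to show that distinct $a,b\in T$ stay distinct in some such $T_\fp$. Like $\cO_x$, the blueprint $T$ is cancellative or integral. We claim that $I=\{t\mid ta=tb\}$ is a $k$-ideal. If $T$ is integral, then $I=\{0\}$. If $T$ is cancellative and $t+\sum r_i\equiv\sum s_j$ with $r_i,s_j\in I$, then
\[\textstyle
ta+\sum r_ia\ \equiv\ \sum s_ja\ =\ \sum s_jb\ \equiv\ tb+\sum r_ia,
\]
so $t\in I$. Since $1\notin I$, some prime $k$-ideal $\fp$ contains $I$. Then $a\neq b$ in $T_\fp$.
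\end{proof}

Without such a hypothesis, the monodromy can be non-trivial. The following example proves part (2) of Theorem B.

\begin{ex}\label{ex: monodromy}
Consider the semiring generated by $u,v,a,b$ with the relations
\[
u^2=u,\qquad v^2=v,\qquad a^2=a,\qquad b^2=b,\qquad uv+ab=ab.
\]
Let $B$ be the finite blueprint that consists of $0$ and the monomials, with the relations that hold in this semiring. Let $\sigma$ be the automorphism of $B$ that exchanges $a$ and $b$ and fixes $u$ and $v$. The induced automorphism $\sigma^*$ of $\Spec B$ preserves $U_u$ and $U_v$.

A $k$-ideal that contains $ab$ contains $uv$. So on the open $U_{uv}$ of $\Spec B$, the idempotents $a$ and $b$ are invertible, and both equal $1$. By Lemma \ref{lemma: spectrum}, $\sigma^*$ is the identity on $U_{uv}$. Hence the identity of $U_u$ and the restriction of $\sigma^*$ to $U_v$ combine to an automorphism of $U_u\cup U_v$. Let $X$ be glued from two copies of $\Spec B$ along this automorphism. It has finitely many points and finite stalks. So every $\Gamma U$ is finite, and $X$ is locally of finite type over $\Fun$.

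There are three morphisms $B\to\N$ that send $a$ and $b$ to $0$ and send $(u,v)$ to $(0,0)$, $(1,0)$ and $(0,1)$, respectively. Their kernels are prime $k$-ideals $x$, $y$ and $z$, with stalks $B$, $B[u^{-1}]$ and $B[v^{-1}]$. We regard them as points of the first copy, and let $x'$ be the point $x$ of the second copy. The maps from $\cO_x$ and $\cO_{x'}$ to $\cO_y$ and $\cO_z$ are the canonical ones, except that $\cO_{x'}\to\cO_z$ is twisted by $\sigma$. For the closed path $\gamma=(x,y,x',z,x)$, the morphism $\varphi_\gamma$ is therefore the automorphism of $\Spec_\sM B[(uv)^{-1}]$ that is induced by $\sigma$.

This is not the identity, because $a\neq b$ in $B[(uv)^{-1}]$. To see this, map $B$ to the semiring $\N\cup\{\infty\}$, in which $0\cdot\infty=0$, by $u,v,b\mapsto1$ and $a\mapsto\infty$. By Theorem \ref{thm: inverse}, $X$ is not in the essential image of $\cG$.
\end{ex}

\section{Concluding remarks}

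\subsection{} The two examples locate the gaps in \cite{L17}. In section 10 of that paper, essential surjectivity is inferred from the affine case. Example \ref{ex: three points} shows that the charts can lift while the gluing isomorphism does not. In section 13, the image of an algebraic presentation under $\spec\circ\,\Gamma$ is taken to be an affine presentation, which includes being monodromy-free. Example \ref{ex: monodromy} shows that monodromy can appear at a prime $m$-ideal although it vanishes at all prime $k$-ideals.

\subsection{} Theorem \ref{thm: inverse} determines the essential image of $\cG$ among the schemes that are locally of finite type over a blue field. By \eqref{A1}, the essential image of $\cG^+$ contains all usual schemes, and it contains $X^+$ for every $X$ in the essential image of $\cG$. We have not determined the two images in general.

\begin{thebibliography}{99}

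\bibitem{BLMV} S.~Banerjee, O.~Lorscheid, A.~Mart\'inez M\'endez and A.~Vargas, \emph{Toolkit for the algebraic geometer}, arXiv:2603.26500, 2026.

\bibitem{DG} M.~Demazure and P.~Gabriel, \emph{Groupes alg\'ebriques, Tome I}, Masson and North-Holland, 1970.

\bibitem{Gillam} W.~D.~Gillam, \emph{Localization of ringed spaces}, arXiv:1103.2139, 2011.

\bibitem{GKMX} R.~Gualdi, A.~Kuhrs, M.~Mayo Garcia and X.~Xarles, \emph{Scheme theory for commutative semirings}, arXiv:2601.14136, 2026.

\bibitem{Hakim} M.~Hakim, \emph{Topos annel\'es et sch\'emas relatifs}, Springer, 1972.

\bibitem{L12} O.~Lorscheid, \emph{The geometry of blueprints. Part I: Algebraic background and scheme theory}, Adv. Math. 229 (2012); arXiv:1103.1745.

\bibitem{L17} O.~Lorscheid, \emph{Blue schemes, semiring schemes, and relative schemes after To\"en and Vaqui\'e}, J. Algebra 482 (2017); arXiv:1212.3261. Section numbers refer to the arXiv version.

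\bibitem{L26} O.~Lorscheid, \emph{Two comparison theorems for semiring schemes}, arXiv:2603.28616, 2026.

\bibitem{Marty} F.~Marty, \emph{Relative Zariski open objects}, arXiv:0712.3676, 2007.

\bibitem{Stenstrom} B.~Stenstr\"om, \emph{Rings of quotients}, Springer, 1975.

\bibitem{TV} B.~To\"en and M.~Vaqui\'e, \emph{Au-dessous de $\Spec\Z$}, J. K-Theory 3 (2009); arXiv:math/0509684.

\bibitem{Vezzani} A.~Vezzani, \emph{Deitmar's versus To\"en--Vaqui\'e's schemes over $\Fun$}, Math. Z. 271 (2012); arXiv:1005.0287.

\bibitem{Zelich} I.~Zelich, \emph{The miracle of flatness in algebraic geometry}, Ph.D. thesis, Columbia University, 2026; arXiv:2607.17406.

\end{thebibliography}

\end{document}
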